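\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm,bmargin=3cm,tmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CGE}{\mathrm{CGE}}
\newcommand{\CLSI}{\mathrm{CLSI}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
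\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Complete log-Sobolev inequalities for word lengths]{Complete logarithmic Sobolev inequalities for word-length semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum Markov semigroup of a conditionally negative definite word length on a countable group always satisfies the complete modified logarithmic Sobolev inequality with constant $32/35$, whatever the group and the number of generators. Unless the root system $E_8$ occurs in the associated cocycle, the constant can be taken to be $1$, and no larger constant works for all groups. We obtain the largest possible constant $2$ whenever the Cayley graph embeds isometrically into a product of cycles of length at least four. In particular, a graph product of cyclic groups has constant $2$ if and only if none of its vertex groups has order three. This value was previously known for bipartite Cayley graphs, which is as far as complete curvature bounds can reach.
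\end{abstract}

\maketitle

\section{Introduction}

Modified logarithmic Sobolev inequalities measure how fast a Markov semigroup dissipates entropy. For quantum Markov semigroups, the version that is stable under tensor products is the complete one introduced in \cite{GJL20}. Its sharp constant is known in few cases, and most of these come from lower Ricci curvature bounds in the spirit of \cite{CM17}; see \cite{BGJ23,LJL25,WZ21}.

This article concerns the semigroups $P_tu_g=e^{-t\psi(g)}u_g$ on the von Neumann algebra $L(G)$ of a countable group, where $\psi$ is the word length for a generating set $S$ and is conditionally negative definite (cnd). We ask for which $\lambda$ the inequality
\begin{equation}\label{eq:CLSI}
\lambda\,\Ent(\rho\Vert E\rho)\leq \cI(\rho)\tag{CLSI}
\end{equation}
holds for $\rho$ with coefficients in an arbitrary finite von Neumann algebra $\cN$. Since the spectral gap is $1$, necessarily $\lambda\leq 2$.

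Wirth and Zhang \cite{WZ21} reached $\lambda=2$ when the Cayley graph is a tree, by means of their complete gradient estimate $\CGE(1,\infty)$. Free groups were treated independently by Brannan, Gao and Junge \cite{BGJ23}. Recently Wirth \cite{Wir26} extended the underlying curvature bound to all Cayley graphs that are partial cubes, that is, isometric subgraphs of a hypercube. These are exactly the bipartite Cayley graphs with cnd word length \cite{RW86,Wir26}. He also proved that the curvature bound fails for every other Cayley graph.

Much less is known in the presence of odd cycles. The general estimates, based on return times or on the index, give constants of order $1/\log\abs{S}$ or $1/\log\abs{G}$ \cite{BGJ23,GJLL25,LWW26}. The sharp ordinary logarithmic Sobolev inequality has been established for $\IZ_n$ with $n\geq4$ \cite{XZ26a,Yao26a}, for free groups \cite{XZ26b,Yao26b} and for certain crossed products \cite{Yao26c}. It yields \eqref{eq:CLSI} for $\cN=\IC$, but does not give the complete inequality.

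We prove two results that do not rely on positive curvature. First, \emph{every} cnd word length satisfies \eqref{eq:CLSI} with $\lambda=32/35$, and with $\lambda=1$ unless its cocycle contains a root system of type $E_8$ (Theorem \ref{thm:universal}). No constant larger than $1$ is valid for all groups. We are not aware of an earlier bound independent of $\abs S$, even for $\cN=\IC$. Second, $\lambda=2$ holds if the Cayley graph embeds isometrically into a product of cycles of length at least four (Theorem \ref{thm:sharp}), while a single triangle rules it out. This contains the logarithmic Sobolev inequalities for trees and partial cubes mentioned above, and it decides when $\lambda=2$ holds for all graph products of cyclic groups and for all abelian groups. We do not know whether the exception for $E_8$ is necessary, nor whether the absence of triangles always suffices for $\lambda=2$.

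The article is organized as follows. Section \ref{sec:basics} fixes notation and attaches an entropy constant to every finite set with a cnd kernel.

In Section \ref{sec:finite} we estimate this constant in three cases. For subsets of $\IZ$ we use an operator-valued form of the Lebedev--Milin inequality. For subsets of root lattices we apply this result along a flag of sublattices and average over the Weyl group. For odd cycles we combine it with the data processing inequality.

In Section \ref{sec:transference} we show that these constants pass to $L(G)$ whenever $\psi$ is an equivariant sum of finite kernels. No amenability is needed.

In Section \ref{sec:words} we decompose an arbitrary cnd word length in this way, using the link between graphs of negative type and root lattices from \cite{TD87}, and deduce the main results. We also show that neither of them can be obtained from the complete gradient estimate.

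\section{Entropy and Fisher information for Fourier and Schur multipliers}\label{sec:basics}

In this section we introduce the inequalities to be studied and record two standard lemmas.

Let $\cM$ be a von Neumann algebra with a normal faithful finite trace $\tau$, not necessarily normalized, and let $\cM_{++}$ be its set of positive invertible elements. For $\rho\in\cM_+$ and $\sigma\in\cM_{++}$ put
\begin{equation*}
\Ent(\rho)=\tau(\rho\log\rho),\qquad \Ent(\rho\Vert\sigma)=\Ent(\rho)-\tau(\rho\log\sigma).
\end{equation*}
The relative entropy is nonnegative if $\tau(\rho)=\tau(\sigma)$. For a trace-preserving conditional expectation $E$ we have $\Ent(\rho\Vert E\rho)=\Ent(\rho)-\Ent(E\rho)$, which also serves as the definition if $E\rho$ is not invertible. A \emph{channel} is a normal unital trace-preserving completely positive map $\Phi$ on $\cM$. It obeys the data processing inequality $\Ent(\Phi\rho\Vert\Phi\sigma)\leq\Ent(\rho\Vert\sigma)$ \cite[Chapter 5]{OP93}.

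A kernel $d$ on a set is \emph{cnd} if $d(x,y)=\norm{b(x)-b(y)}^2$ for some map $b$ into a real Hilbert space. By Schoenberg's theorem, $e^{-td}$ is then positive definite for $t\geq0$. A function $\psi$ on a group is cnd if the kernel $\psi(g^{-1}h)$ is.

Let $G$ be a nontrivial countable group with canonical unitaries $u_g\in L(G)$, and let $\psi$ be a cnd function that vanishes only at $e$. Given a von Neumann algebra $\cN$ with a normal faithful tracial state, we consider on $\cM=L(G)\bar\otimes\cN$ the semigroup
\begin{equation*}
P_t(u_g\otimes x)=e^{-t\psi(g)}u_g\otimes x.
\end{equation*}
We write $P_t=e^{-t\cL}$ on $L^2(\cM)$, and $E$ for the conditional expectation onto the fixed-point algebra $1\otimes\cN$. The Fisher information of $\rho\in\cM_+\cap D(\cL^{1/2})$ is
\begin{equation*}
\cI(\rho)=\lim_{\epsilon\searrow0}\langle\cL^{1/2}\rho,\cL^{1/2}\log(\rho+\epsilon)\rangle_2 .
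\end{equation*}

\begin{definition}
We say that $\psi$ satisfies $\CLSI(\lambda)$ if \eqref{eq:CLSI} holds for every such $\cN$ and every $\rho\in\cM_+\cap D(\cL^{1/2})$.
\end{definition}

This is the normalization of \cite{WZ21}. Let $\cA\subset\cM$ be the algebra of finite sums $\sum_s u_s\otimes x_s$, and let $\cA_{++}=\cA\cap\cM_{++}$. On $\cA_{++}$ we have $\cI(\rho)=\tau(\cL(\rho)\log\rho)$ and $\frac{d}{dt}\Ent(P_t\rho)=-\cI(P_t\rho)$.

\begin{lemma}\label{lem:core}
If \eqref{eq:CLSI} holds on $\cA_{++}$ for every $\cN$, then $\psi$ satisfies $\CLSI(\lambda)$.
\end{lemma}
\begin{proof}
Since $\cA_{++}$ is invariant under $(P_t)$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:decay}
\Ent(P_t\rho\Vert E\rho)\leq e^{-\lambda t}\Ent(\rho\Vert E\rho)
\end{equation}
for $\rho\in\cA_{++}$. By Kaplansky's density theorem, every element of $\cM_+$ is the $L^2$-limit of a uniformly bounded sequence $y_n^\ast y_n+1/n$ with $y_n\in\cA$. Approximating $x\log x$ by polynomials shows that $\Ent$ is continuous along uniformly bounded $L^2$-convergent sequences. Hence \eqref{eq:decay} holds on $\cM_+$.

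Now let $\rho\in\cM_+\cap D(\cL^{1/2})$ and $\sigma=\rho+\epsilon$. Then $\log\sigma\in D(\cL^{1/2})$ \cite{DL92}. From \eqref{eq:decay} and $\Ent(P_t\sigma\Vert\sigma)\geq0$ we get
\begin{equation*}
(1-e^{-\lambda t})\Ent(\sigma\Vert E\sigma)\leq\Ent(\sigma)-\Ent(P_t\sigma)\leq\tau((\sigma-P_t\sigma)\log\sigma).
\end{equation*}
Divide by $t$, and let first $t$ and then $\epsilon$ tend to $0$.
\end{proof}

We return to a general pair $(\cM,\tau)$. Let $X$ be a finite set. An \emph{$X$-grading} of $\cM$ is a family $(q_x)_{x\in X}$ of mutually orthogonal projections, possibly zero, with sum $1$. A kernel $m$ on $X$ then defines a Schur multiplier
\begin{equation*}
S_m(a)=\sum_{x,y\in X}m(x,y)q_xaq_y,
\end{equation*}
and $E_X(a)=\sum_xq_xaq_x$ is a conditional expectation. For a cnd kernel $d$ on $X$, a self-adjoint $v\in\cM$ and $\rho\in\cM_{++}$ we set
\begin{equation*}
I_d(\rho)=\tau(S_d(\rho)\log\rho),\qquad I_v(\rho)=\tau([v,[v,\rho]]\log\rho).
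\end{equation*}
If $d(x,y)=\sum_k(f_k(x)-f_k(y))^2$, then $I_d=\sum_kI_{v_k}$ with $v_k=\sum_xf_k(x)q_x$.

\begin{definition}
Let $d$ be a cnd kernel on a finite set $X$ that vanishes only on the diagonal. We denote by $\lambda(X,d)$ the supremum of all $\lambda$ such that
\begin{equation*}
\lambda\,\Ent(\rho\Vert E_X\rho)\leq I_d(\rho)
\end{equation*}
for all $(\cM,\tau)$, all $X$-gradings of $\cM$ and all $\rho\in\cM_{++}$.
\end{definition}

\begin{lemma}\label{lem:monotone}
If a channel $\Phi$ commutes with left and right multiplication by $v$, then $0\leq I_v(\Phi\rho)\leq I_v(\rho)$. Consequently, if it commutes with left and right multiplication by all $q_x$, then $0\leq I_d(\Phi\rho)\leq I_d(\rho)$.
\end{lemma}
\begin{proof}
Let $\rho_\theta=e^{i\theta v}\rho e^{-i\theta v}$. Since $\tau([v,\rho]\log\rho)=0$,
\begin{equation*}
\Ent(\rho_\theta\Vert\rho)=\tau((\rho-\rho_\theta)\log\rho)=\frac{\theta^2}{2}I_v(\rho)+O(\theta^3).
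\end{equation*}
As $\Phi(\rho_\theta)=(\Phi\rho)_\theta$, the claim follows from positivity of the relative entropy and data processing.
\end{proof}

\section{Entropy inequalities for integers, root lattices and odd cycles}\label{sec:finite}

In this section we bound $\lambda(X,d)$ from below for the finite spaces from which word lengths are built. Everything rests on the case of a single jump operator.

\begin{theorem}\label{thm:integers}
Let $v\in\cM$ be self-adjoint with spectrum in $\IZ$ and spectral projections $q_j$, and let $E_v(a)=\sum_jq_jaq_j$. Then
\begin{equation*}
2\,\Ent(\rho\Vert E_v\rho)\leq I_v(\rho),\qquad\rho\in\cM_{++}.
\end{equation*}
In other words, $\lambda(X,(x-y)^2)\geq2$ for every finite $X\subset\IZ$.
\end{theorem}
\begin{proof}
Using $\log x=\int_0^\infty((1+s)^{-1}-(x+s)^{-1})\,ds$ and the trace property, we find
\begin{equation*}
I_v(\rho)=-\int_0^\infty\tau\big(([v,\rho](\rho+s)^{-1})^2\big)\,ds.
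\end{equation*}
Integrating $\log(x+s)$ over $0\leq s\leq T$, using $\tau(E_v\rho)=\tau(\rho)$ and letting $T\to\infty$ gives
\begin{equation*}
\Ent(\rho\Vert E_v\rho)=\int_0^\infty\big(\tau(\log E_v(\rho+s))-\tau(\log(\rho+s))\big)\,ds.
\end{equation*}
It therefore suffices to prove, for all $\rho\in\cM_{++}$, that
\begin{equation}\label{eq:LM}
\tau(\log E_v\rho)-\tau(\log\rho)\leq-\frac12\tau\big(([v,\rho]\rho^{-1})^2\big).
\end{equation}

For $x\in\cM$ let $x_k=\sum_jq_{j+k}xq_j$ be its component of degree $k$. Only finitely many components are nonzero, they are orthogonal in $L^2(\cM)$, and $[v,x_k]=kx_k$. The block Cholesky factorization gives $\rho=a^\ast a$ with $a=\sum_{k\geq0}a_k$ and $a_0$ invertible. Then $a$ is invertible and $a^{-1}$ has no components of negative degree, so $N=[v,a]a^{-1}$ has only components of positive degree. Since $[v,\rho]=a^\ast(N-N^\ast)a$ and $\tau(N^2)=0$, the right side of \eqref{eq:LM} equals $\norm N_2^2$.

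For $0\leq r\leq1$ put $a(r)=\sum_kr^ka_k$ and $N(r)=\sum_kr^kN_k$. For $r>0$ these are the conjugates of $a$ and $N$ by $r^v$. Hence
\begin{equation*}
ra'(r)=[v,a(r)]=N(r)a(r).
\end{equation*}
The derivative of $\tau(\log(a(r)^\ast a(r)))$ is thus $2r^{-1}\operatorname{Re}\tau(N(r))=0$, which shows $\tau(\log\rho)=\tau(\log(a_0^\ast a_0))$. So if we set
\begin{equation*}
\sigma(r)=\sum_kr^{2k}a_k^\ast a_k,\qquad g(r)=\tau(\log\sigma(r)),
\end{equation*}
then the left side of \eqref{eq:LM} equals $g(1)-g(0)$.

Fix $r>0$ and let $c=a(r)\sigma(r)^{-1/2}$. As $\sigma(r)$ commutes with $v$, we have $\sum_kc_k^\ast c_k=1$ and $[v,c]=N(r)c$. Moreover, $rg'(r)=2m$, where
\begin{equation*}
m=\sum_kk\norm{c_k}_2^2=\tau(c^\ast[v,c])=\tau(N(r)cc^\ast).
\end{equation*}
For self-adjoint $y$ one has $\norm{y_{-k}}_2=\norm{y_k}_2$, and hence $2\sum_{k\geq1}\norm{y_k}_2^2=\norm y_2^2-\norm{y_0}_2^2$. Now $\norm{cc^\ast}_2=\norm{c^\ast c}_2$, while
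\begin{equation*}
\norm{(cc^\ast)_0}_2^2\geq\frac{\tau(cc^\ast)^2}{\tau(1)}=\tau(1)=\norm{(c^\ast c)_0}_2^2.
\end{equation*}
Since the row $(c_j^\ast)_j$ is a contraction, it follows that
\begin{equation*}
\sum_{k\geq1}\norm{(cc^\ast)_{-k}}_2^2\leq\sum_{k\geq1}\norm{(c^\ast c)_k}_2^2=\sum_{k\geq1}\Big\lVert\sum_{j\geq0}c_j^\ast c_{j+k}\Big\rVert_2^2\leq\sum_{k\geq1}\sum_{j\geq0}\norm{c_{j+k}}_2^2=m.
\end{equation*}
Only the components of $cc^\ast$ of negative degree contribute to $\tau(N(r)cc^\ast)$. The Cauchy--Schwarz inequality therefore gives $m\leq\norm{N(r)}_2\sqrt m$, so that $m\leq\norm{N(r)}_2^2\leq r^2\norm N_2^2$. Thus $g'(r)\leq2r\norm N_2^2$, and integrating over $r$ proves \eqref{eq:LM}.
\end{proof}

\begin{remark}
For scalar functions on the circle, the analog of \eqref{eq:LM} follows from the Lebedev--Milin inequality \cite[Chapter 5]{Dur83}, and the analog of the theorem follows from Weissler's logarithmic Sobolev inequality \cite{Wei80}. If $v$ is a projection, the theorem is a consequence of the gradient estimate in \cite[Section 5]{WZ21}.
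\end{remark}

By an \emph{irreducible root lattice} we mean the $\IZ$-span of a root system of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, normalized so that the roots have squared norm $2$.

\begin{proposition}\label{prop:lattice}
Let $X$ be a finite subset of an irreducible root lattice $\Lambda$, and let $d(x,y)=\frac12\norm{x-y}^2$. Then $\lambda(X,d)\geq1$ if $\Lambda$ is not of type $E_8$, and $\lambda(X,d)\geq32/35$ in type $E_8$. In type $A_2$ one has $\lambda(X,d)\geq12/7$.
\end{proposition}
\begin{proof}
Let $\Lambda\subset\IR^n$ have rank $n$. Fix an $X$-grading and $\rho\in\cM_{++}$. For $\xi\in\IR^n$ let $v_\xi=\sum_x\langle\xi,x\rangle q_x$. Then $Q(\xi)=I_{v_\xi}(\rho)$ is a quadratic form with trace $2I_d(\rho)$.

Let $\beta_1,\dots,\beta_n$ be a basis of $\Lambda$. Write $\Lambda_k$ for the lattice spanned by $\beta_1,\dots,\beta_k$ and $\delta_k$ for the Gram determinant of these vectors, with $\Lambda_0=0$ and $\delta_0=1$. Let $\xi_k$ be the vector in the real span of $\Lambda_k$ that is orthogonal to $\Lambda_{k-1}$ and satisfies $\langle\xi_k,\beta_k\rangle=1$. By Gram--Schmidt, $\norm{\xi_k}^2=\delta_{k-1}/\delta_k$.

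Let $F_k$ be the Schur multiplier with kernel $1_{\Lambda_k}(x-y)$. It is a conditional expectation, and $F_n=\id$, $F_0=E_X$. Let $f_k(x)\in\IZ$ be the coefficient of $\beta_k$ in $x$, and put $w_k=\sum_xf_k(x)q_x$. Then $F_{k-1}=E_{w_k}F_k$, and $f_k(x)-f_k(y)=\langle\xi_k,x-y\rangle$ whenever $x-y\in\Lambda_k$. Theorem \ref{thm:integers} and Lemma \ref{lem:monotone} give
\begin{equation*}
2\big(\Ent(F_k\rho)-\Ent(F_{k-1}\rho)\big)\leq I_{w_k}(F_k\rho)=I_{v_{\xi_k}}(F_k\rho)\leq Q(\xi_k).
\end{equation*}
Summing over $k$ yields $2\,\Ent(\rho\Vert E_X\rho)\leq\sum_kQ(\xi_k)$.

We apply this to all images of the basis under the Weyl group and take the average. The Weyl group acts irreducibly, so the average of $Q$ is the form $\frac2nI_d(\rho)\norm{\cdot}^2$. Therefore
\begin{equation*}
\lambda(X,d)\geq\frac nC,\qquad C=\sum_{k=1}^n\frac{\delta_{k-1}}{\delta_k}.
\end{equation*}
Now take the simple roots as a basis, ordered so that the initial segments have the following Dynkin types. The $\delta_k$ are the determinants of the corresponding Cartan matrices.
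\begin{equation*}
\begin{array}{c|l|l}
\Lambda&\text{initial segments}&\delta_1,\delta_2,\dots\\\hline
A_n&A_1,A_2,\dots,A_n&2,3,\dots,n+1\\
D_n&A_1,A_2,A_3,D_4,\dots,D_n&2,3,4,4,\dots,4\\
E_n&A_1,A_2,A_3,D_4,D_5,E_6,\dots,E_n&2,3,4,4,4,3,\dots,9-n
\end{array}
\end{equation*}
In types $A$ and $D$ every summand of $C$ is at most $1$, and $C=7/6$ for $A_2$. For $E_6$, $E_7$ and $E_8$ we get $C=21/4$, $27/4$ and $35/4$, respectively.
\end{proof}

The metric of an odd cycle is half a sum of cut metrics, so treating the cuts one at a time would only give the constant $1$. The next result recovers the missing factor.

\begin{proposition}\label{prop:cycle}
Let $n=2k+1\geq5$ and let $d$ be the graph distance on the cycle $\IZ_n$. Then $\lambda(\IZ_n,d)\geq2$.
\end{proposition}
\begin{proof}
Fix a grading and $\rho\in\cM_{++}$. For $A\subset\IZ_n$ let $q_A=\sum_{x\in A}q_x$ and $\rho_A=q_A\rho q_A$. For disjoint $A,B$ put
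\begin{equation*}
J(A,B)=\Ent(\rho_{A\cup B})-\Ent(\rho_A)-\Ent(\rho_B).
\end{equation*}
This is the relative entropy of $\rho_{A\cup B}$ with respect to $\rho_A+\rho_B$ in the corner $q_{A\cup B}\cM q_{A\cup B}$, and it vanishes if one of the sets is empty. Data processing for the pinching by $q_C$ gives
\begin{equation}\label{eq:superadd}
J(A,B)\geq J(A\cap C,B\cap C)+J(A\setminus C,B\setminus C)
\end{equation}
for every $C\subset\IZ_n$.

Let $h_j$ be the average of $\Ent(\rho_A)$ over all rotations $A$ of $\{1,\dots,j\}$, and set
\begin{equation*}
a_j=h_{j+1}-h_j-h_1,\qquad c=h_n-h_k-h_{k+1}.
\end{equation*}
Thus $a_j$ is the average of $J$ over pairs consisting of an arc with $j$ points and the next point on a fixed side, and it does not depend on the side. Likewise, $c$ is the average of $J(A_i,A_i^c)$ over the arcs $A_i=\{i+1,\dots,i+k\}$.

Removing the far end of the arc in \eqref{eq:superadd} shows $a_{j-1}\leq a_j$. Next we use \eqref{eq:superadd} with
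\begin{equation*}
A=\{1,\dots,k\},\qquad B=\{k+1,\dots,2k+1\},\qquad C=\{2,\dots,k+1\}.
\end{equation*}
The two pairs on its right side are $(\{2,\dots,k\},\{k+1\})$ and $(\{1\},\{k+2,\dots,2k+1\})$. Averaging over rotations gives $a_{k-1}+a_k\leq c$. Hence
\begin{align*}
\Ent(\rho\Vert E_{\IZ_n}\rho)=h_n-nh_1&=c+2(a_1+\dots+a_{k-1})+a_k\\
&\leq c+(2k-2)a_{k-1}+a_k\\
&\leq c+\frac{2k-1}{2}(a_{k-1}+a_k)\leq\frac n2c.
\end{align*}
The second inequality amounts to $(2k-3)(a_k-a_{k-1})\geq0$, which is where we need $k\geq2$.

Two points at distance $j$ are separated by exactly $2j$ of the arcs $A_i$. So $d(x,y)=\frac12\sum_i(1_{A_i}(x)-1_{A_i}(y))^2$, and Theorem \ref{thm:integers} gives
\begin{equation*}
I_d(\rho)=\frac12\sum_iI_{q_{A_i}}(\rho)\geq\sum_iJ(A_i,A_i^c)=nc.\qedhere
\end{equation*}
\end{proof}

\section{Transference to group von Neumann algebras}\label{sec:transference}

In this section we pass from finite sets to groups. For amenable groups one could compress to F\o lner sets, as in \cite[Section 5]{WZ21}. This is not available in general, and for $L^p$-multipliers the transference from Schur to Fourier multipliers even fails on free groups \cite{GPPW26}. We instead split the Fisher information into local pieces and estimate each piece in its own semifinite algebra. The use of monotonicity to separate the pieces follows the proofs of tensor stability and of the theorem on commuting projections in \cite{WZ21}.

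Call a cnd kernel $d$ on $G$ \emph{finite} if the equivalence relation $d(g,h)=0$ has finitely many classes. It then descends to the finite set of classes.

\begin{theorem}\label{thm:transference}
Let $\psi$ be a cnd function on $G$ that vanishes only at $e$. Let $G$ act on a set $J$, and let $(d_j)_{j\in J}$ be finite cnd kernels on $G$, with sets of classes $X_j$, such that
\begin{equation*}
\psi(g^{-1}h)=\sum_{j\in J}d_j(g,h),\qquad d_{kj}(kg,kh)=d_j(g,h)
\end{equation*}
for all $g,h,k\in G$ and $j\in J$. If $\lambda(X_j,d_j)\geq\lambda>0$ for all $j$, then $\psi$ satisfies $\CLSI(\lambda)$.
\end{theorem}
\begin{proof}
Fix $\cN$ and $\rho\in\cA_{++}$. We realize $\cM=L(G)\bar\otimes\cN$ inside $B(\ell^2(G))\bar\otimes\cN$ by the right regular representation. An element $x=\sum_su_s\otimes x_s$ then has the matrix $x(g,h)=x_{g^{-1}h}$, and $P_t$ acts as the Schur multiplier with kernel $e^{-t\psi(g^{-1}h)}$.

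\emph{Step 1: Splitting the Fisher information.} Let $J_0\subset J$ contain one point from each orbit. For $j\in J_0$, the stabilizer $G_j$ permutes the finite set $X_j$. Let $H_j$ be the kernel of this action and $m_j=[G_j:H_j]<\infty$. The orbit of $j$ consists of the points $g^{-1}j$ with $g\in G_j\backslash G$. Therefore
\begin{equation}\label{eq:mass}
\psi(s)=\sum_{j\in J_0}\sum_{g\in G_j\backslash G}d_j(g,gs)=\sum_{j\in J_0}\frac1{m_j}\sum_{g\in H_j\backslash G}d_j(g,gs).
\end{equation}
Let $\cM_j$ be the von Neumann algebra of all $x\in B(\ell^2(G))\bar\otimes\cN$ with $x(kg,kh)=x(g,h)$ for $k\in H_j$. It contains $\cM$, and we put
\begin{equation*}
\Tr_j(x)=\sum_{g\in H_j\backslash G}\tau(x(g,g)),\qquad x\in(\cM_j)_+ .
\end{equation*}
This is a normal faithful semifinite trace: both $\Tr_j(x^\ast x)$ and $\Tr_j(xx^\ast)$ equal the sum of $\norm{x(g,h)}_2^2$ over the $H_j$-orbits in $G\times G$. The classes in $X_j$ are $H_j$-invariant subsets of $G$, so the corresponding diagonal projections $q_x$, $x\in X_j$, belong to $\cM_j$. Let $S_{d_j}$ be the associated Schur multiplier on $\cM_j$.

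The nonzero values of $d_j$ are bounded away from $0$. By \eqref{eq:mass}, for each $s$ only finitely many cosets $H_jg$ satisfy $d_j(g,gs)\neq0$. As $\rho$ has finitely many nonzero coefficients, there is a finite union $F_0$ of cosets $H_jg$ such that the matrix of $S_{d_j}(P_t\rho)$ is supported in $F_0\times F_0$ for all $t\geq0$. In particular this operator is of trace class, and we may define
\begin{equation*}
\cI_j(\rho)=\Tr_j(S_{d_j}(\rho)\log\rho)=\sum_s\sum_{g\in H_j\backslash G}d_j(g,gs)\,\tau(\rho_s(\log\rho)_{s^{-1}}).
\end{equation*}
Since $\cI(\rho)=\sum_s\psi(s)\tau(\rho_s(\log\rho)_{s^{-1}})$, equation \eqref{eq:mass} gives
\begin{equation}\label{eq:split}
\cI(\rho)=\sum_{j\in J_0}\frac1{m_j}\cI_j(\rho).
\end{equation}
The same holds with $P_t\rho$ in place of $\rho$.

\emph{Step 2: The local estimate.} Fix $j\in J_0$. We claim that $\cI_j(P_t\rho)\geq0$ and
\begin{equation}\label{eq:local}
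\int_0^\infty\cI_j(P_t\rho)\,dt\leq\frac1\lambda\cI_j(\rho).
\end{equation}
Exhaust $G$ by an increasing sequence $F_0\subset F_1\subset\cdots$ of finite unions of cosets $H_jg$, and let $e_n\in\cM_j$ be the diagonal projection onto $F_n$. The corner $e_n\cM_je_n$ has finite trace and is $X_j$-graded by the projections $e_nq_x$. For $y=P_t\rho$, the compression $y^{(n)}=e_nye_n$ is positive and invertible in this corner, and
\begin{equation*}
I_{d_j}(y^{(n)})=\Tr_j\big(S_{d_j}(y)\log(y^{(n)}+1-e_n)\big).
\end{equation*}
The operators $y^{(n)}+1-e_n$ converge strongly to $y$, and their spectra lie in a fixed compact subset of $(0,\infty)$. Their logarithms thus converge boundedly and strongly to $\log y$. Hence
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}I_{d_j}(y^{(n)})=\cI_j(y),
\end{equation}
and $\cI_j(y)\geq0$ by Lemma \ref{lem:monotone}.

On the corner, let $T_t$ and $\Phi_t$ be the Schur multipliers with kernels $e^{-td_j}$ and $\exp(-t\sum_{i\neq j}d_i)$. Both kernels are positive definite, $H_j$-invariant and equal to $1$ on the diagonal. So $T_t$ and $\Phi_t$ are channels that commute with multiplication by the grading projections. Since $(P_t\rho)^{(n)}=\Phi_tT_t\rho^{(n)}$, Lemma \ref{lem:monotone} gives
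\begin{equation*}
I_{d_j}((P_t\rho)^{(n)})\leq I_{d_j}(T_t\rho^{(n)})=-\frac d{dt}\Ent(T_t\rho^{(n)}).
\end{equation*}
As $T_t\to E_{X_j}$ in norm for $t\to\infty$, we obtain
\begin{equation*}
\int_0^\infty I_{d_j}((P_t\rho)^{(n)})\,dt\leq\Ent(\rho^{(n)}\Vert E_{X_j}\rho^{(n)})\leq\frac1\lambda I_{d_j}(\rho^{(n)}).
\end{equation*}
Now \eqref{eq:local} follows from \eqref{eq:limit} and Fatou's lemma.

\emph{Step 3: Summation.} We have $P_t\rho\to E\rho$ in norm. Combining \eqref{eq:split} and \eqref{eq:local},
\begin{equation*}
\Ent(\rho\Vert E\rho)=\int_0^\infty\cI(P_t\rho)\,dt=\sum_{j\in J_0}\frac1{m_j}\int_0^\infty\cI_j(P_t\rho)\,dt\leq\frac1\lambda\cI(\rho).
\end{equation*}
Lemma \ref{lem:core} completes the proof.
\end{proof}

\section{Quantum Markov semigroups generated by word lengths}\label{sec:words}

In this section $S\subset G\setminus\{e\}$ is a symmetric generating set, finite or infinite, $\psi$ is its word length and $d(g,h)=\psi(g^{-1}h)$ is the metric of the Cayley graph.

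Suppose that $\psi$ is cnd. Then there are an orthogonal representation $\pi$ of $G$ on a real Hilbert space and a cocycle $b$, that is, a map with $b(gh)=b(g)+\pi(g)b(h)$, such that $\norm{b(g)-b(h)}^2=2d(g,h)$ \cite[Section 2.10 and Appendix C]{BHV08}. By polarization,
\begin{equation}\label{eq:polar}
\langle b(g')-b(g),b(h')-b(h)\rangle=d(g,h')+d(g',h)-d(g,h)-d(g',h').
\end{equation}
Let $\Lambda$ be the additive group generated by $b(G)$. It is generated by the \emph{edge vectors} $b(gs)-b(g)$, $s\in S$, which have squared norm $2$ and integer inner products. Hence all squared norms in $\Lambda$ are even integers, and
\begin{equation*}
R=\{\alpha\in\Lambda:\norm\alpha^2=2\}
\end{equation*}
is a simply laced root system that generates $\Lambda$ and meets each finite-dimensional subspace in a finite set. We call it the \emph{root system of $\psi$}. For finite graphs this construction can be found in \cite{TD87}. The decomposition below is a version of the canonical embedding of Graham and Winkler \cite{GW85}. For partial cubes it is the decomposition into walls used in \cite{Wir26}.

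\begin{lemma}\label{lem:structure}
There is a $\pi(G)$-invariant family $\cV$ of mutually orthogonal subspaces whose closed span contains $b(G)$, with the following property. For every $V\in\cV$, the orthogonal projection $X_V$ of $b(G)$ onto $V$ is finite, and one of the following holds.
\begin{enumerate}[(a)]
\item $V$ is spanned by an irreducible component of $R$ of finite rank, and $X_V$ lies in the corresponding root lattice.
\item $V=\IR\xi$ for a unit vector $\xi$ in the closed span of a component of infinite rank, and $X_V\subset\IZ\xi$.
\end{enumerate}
Consequently, $\psi$ satisfies $\CLSI(\lambda)$ if $\lambda(X_V,\frac12\norm{x-y}^2)\geq\lambda$ for all $V\in\cV$.
\end{lemma}
\begin{proof}
The lattice $\Lambda$ is the orthogonal sum of the lattices generated by the irreducible components of $R$. Since $\pi(k)b(g)=b(kg)-b(k)$, the group $\pi(G)$ preserves $\Lambda$ and permutes these components. By \eqref{eq:polar}, the edge vectors along a geodesic are pairwise orthogonal. Thus each $b(g)$ is a sum of pairwise orthogonal roots.

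For a component of finite rank $n$ we put its span $V$ into $\cV$. At most $n$ of the roots that make up $b(g)$ belong to this component. So $X_V$ is a bounded subset of the root lattice, and hence finite.

An irreducible locally finite simply laced root system of infinite rank is isomorphic to $\{e_i-e_j:i\neq j\}$ or to $\{\pm e_i\pm e_j:i\neq j\}$ in $\ell^2(I)$ for an infinite set $I$ \cite[Theorem 8.4]{LN04}. In both cases its closed span is $\ell^2(I)$. If $\xi\in\ell^2(I)$ has integer inner products with all roots, then all $\xi_i-\xi_j$ are integers, and square summability forces $\xi_i\in\IZ$ for all $i$. So the vectors $\pm e_i$ are characterized intrinsically as the unit vectors with this property. We put the lines $\IR e_i$ into $\cV$, and the resulting family is $\pi(G)$-invariant. By Bessel's inequality, at most two of a set of orthogonal roots have a nonzero $i$-th coordinate. Therefore $\langle e_i,b(g)\rangle\in\{-2,\dots,2\}$.

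For the last claim, let $p_V$ be the projection onto $V$ and apply Theorem \ref{thm:transference} to the kernels $d_V(g,h)=\frac12\norm{p_V(b(g)-b(h))}^2$. They are equivariant because $b(kg)-b(kh)=\pi(k)(b(g)-b(h))$.
\end{proof}

\begin{theorem}\label{thm:universal}
Every cnd word length on a countable group satisfies $\CLSI(32/35)$. If its root system has no component of type $E_8$, it satisfies $\CLSI(1)$.
\end{theorem}
\begin{proof}
We use Lemma \ref{lem:structure}. In case (a), Proposition \ref{prop:lattice} gives the constant $1$, or $32/35$ in type $E_8$. In case (b), $X_V$ is a finite set of integers with the kernel $\frac12(x-y)^2$, and Theorem \ref{thm:integers} gives the constant $1$.
\end{proof}

\begin{example}[Optimality of the constant $1$]\label{ex:optimal}
Let $G$ be the direct sum of countably many copies of $\IZ_2$, and let $S=G\setminus\{e\}$. We can take $b(g)=\delta_g-\delta_e\in\ell^2(G)$, so $R$ is of type $A$ and $\CLSI(1)$ holds. The average $p$ of the $u_g$ over a subgroup of order $n$ is a projection of trace $1/n$. For $\rho=(1+np)/2$ we have
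\begin{equation*}
\cI(\rho)=\tau((\rho-1)\log\rho)\leq\Ent(\rho)+\log2,
\end{equation*}
while $\Ent(\rho)\to\infty$ as $n\to\infty$. So no constant larger than $1$ is admissible, even for $\cN=\IC$.
\end{example}

We now turn to the constant $2$, beginning with an obstruction.

\begin{proposition}\label{prop:triangle}
No cnd word length satisfies $\CLSI(\lambda)$ with $\lambda>2$. If the Cayley graph contains a triangle, then $\CLSI(2)$ fails.
\end{proposition}
\begin{proof}
Let $T\subset S$ be finite, symmetric and nonempty, and put $A=\sum_{s\in T}u_s$. For $\rho=1+\epsilon A$ we have $E\rho=1$ and
\begin{align*}
\cI(\rho)&=\epsilon^2\tau(A^2)-\tfrac12\epsilon^3\tau(A^3)+O(\epsilon^4),\\
2\,\Ent(\rho)&=\epsilon^2\tau(A^2)-\tfrac13\epsilon^3\tau(A^3)+O(\epsilon^4).
\end{align*}
This proves the first claim. If $s,t,st\in S$, choose $T$ to contain these three elements. Then $\tau(A^3)>0$, and $\cI(\rho)<2\,\Ent(\rho)$ for small $\epsilon>0$.
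\end{proof}

Below, Cartesian products of graphs may have infinitely many factors, and the distance is the sum of the distances in the factors. A hypercube, and hence every tree, embeds isometrically into a product of $4$-cycles.

\begin{theorem}\label{thm:sharp}
If the Cayley graph embeds isometrically into a Cartesian product of cycles of length at least four, then $\psi$ is cnd and satisfies $\CLSI(2)$, and this constant is optimal. If cycles of length three are allowed as well, then $\psi$ satisfies $\CLSI(12/7)$.
\end{theorem}
\begin{proof}
The metric of a cycle is a positive combination of cut metrics, so $\psi$ is cnd. The embedding need not be equivariant, and we have to compare it with the family $\cV$ from Lemma \ref{lem:structure}.

Each edge of the Cayley graph changes exactly one coordinate $l$, which we call its color. By \eqref{eq:polar}, edge vectors of different colors are orthogonal. For two edges of the same color, the inner product is the right side of \eqref{eq:polar} evaluated in the $l$-th cycle. In particular, an edge vector depends only on the corresponding oriented edge of that cycle. Let $\Lambda_l$ be the lattice generated by the edge vectors of color $l$. Then $\Lambda$ is the orthogonal sum of the $\Lambda_l$, so every component of $R$ lies in a single $\Lambda_l$ and has finite rank.

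A geodesic from $g$ to $h$ projects to a geodesic in each cycle, and its edge vectors are orthogonal. Hence half the squared norm of the $\Lambda_l$-component of $b(g)-b(h)$ is the distance between the $l$-th coordinates of $g$ and $h$.

If the $l$-th cycle is even, \eqref{eq:polar} shows that any two edge vectors of color $l$ are orthogonal or equal up to sign. Suppose that its length is $2k+1$. The image of the Cayley graph in this cycle is a connected subgraph that contains the shortest arc between any two of its vertices. It is therefore a path with at most $k$ edges, or the whole cycle. For a path, the edge vectors are again orthogonal or equal up to sign. In these cases $\Lambda_l$ splits into components of type $A_1$. For such a component, $X_V$ is isometric to a subset of $\IZ$ with the kernel $(x-y)^2$, which has constant at least $2$ by Theorem \ref{thm:integers}.

If the image is the whole odd cycle, the edges $(i,i+1)$ and $(i+k,i+k+1)$ have inner product $-1$. As $k$ generates $\IZ_{2k+1}$, all edge vectors of color $l$ lie in one component of $R$, and the corresponding $X_V$ is the cycle with its graph distance. Its constant is at least $2$ for $k\geq2$ by Proposition \ref{prop:cycle}. For $k=1$ the component is of type $A_2$, and the constant is at least $12/7$ by Proposition \ref{prop:lattice}.

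The inequalities now follow from Lemma \ref{lem:structure}, and optimality from Proposition \ref{prop:triangle}.
\end{proof}

Recall that the \emph{graph product} of groups $G_v$, indexed by the vertices of a graph, is their free product modulo the relations that $G_v$ and $G_w$ commute for adjacent $v,w$. Free products and direct sums are the two extreme cases.

\begin{corollary}\label{cor:graph}
Let $G$ be a graph product of countably many cyclic groups, and let $S$ consist of one generator of each vertex group and its inverse. Then $\psi$ is cnd and satisfies $\CLSI(12/7)$. It satisfies $\CLSI(2)$ if and only if no vertex group has order three.
\end{corollary}
\begin{proof}
A vertex group of order three produces a triangle. The Cayley graphs of $\IZ$ and $\IZ_2$ are trees. By Proposition \ref{prop:triangle} and Theorem \ref{thm:sharp}, it thus suffices to embed the Cayley graph of $G$ isometrically into a product of Cayley graphs of vertex groups. We use a wreath product construction similar to the one in \cite{Wir26}.

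Let $G_{\mathrm{st}(v)}$ be the subgroup generated by $G_v$ and the vertex groups adjacent to it, and let $o_v$ be the base point of $G/G_{\mathrm{st}(v)}$. Let $W$ be the direct sum, over all $v$ and all points of $G/G_{\mathrm{st}(v)}$, of a copy of $G_v$. Equip $W$ with the word length given by the generators of these copies, and let $G$ act by permuting the copies. For $x\in G_v$ let $c(x)\in W$ have the single entry $x$ at $o_v$. Since $G_v$ fixes $o_v$, and also $o_w$ for $w$ adjacent to $v$, the maps $x\mapsto(c(x),x)$ respect the defining relations of $G$. They extend to a homomorphism $g\mapsto(c(g),g)$ from $G$ to $W\rtimes G$. Then $c(g)^{-1}c(h)=g\cdot c(g^{-1}h)$. In particular $c$ maps edges to edges, and it remains to show that $c(g)$ has length at least $\psi(g)$.

Write $g=x_1\cdots x_m$ as a reduced word with $x_i\in G_{v_i}\setminus\{e\}$. The syllable $x_i$ contributes the entry $x_i$ to $c(g)$ at the position $x_1\cdots x_{i-1}o_{v_i}$. If the positions for $i<l$ agreed, then $v_i=v_l=v$ and $x_i\cdots x_{l-1}\in G_{\mathrm{st}(v)}$. By the normal form theorem \cite{Gre90}, all syllables of this reduced subword would lie in $G_v$ or in adjacent vertex groups. Two syllables from $G_v$ could then be merged, a contradiction. So the length of $c(g)$ is the sum of the lengths of the $x_i$ in their vertex groups, which is at least $\psi(g)$.
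\end{proof}

\begin{corollary}\label{cor:abelian}
A cnd word length on an abelian group satisfies $\CLSI(2)$ if and only if the Cayley graph contains no triangle.
\end{corollary}
\begin{proof}
Necessity is Proposition \ref{prop:triangle}. Suppose that there is no triangle, and write $G$ additively. If $s,t\in S$ and $t\neq\pm s$, then $\psi(s+t)=\psi(s-t)=2$. By \eqref{eq:polar}, $\langle b(s),b(t)\rangle=0$ and $\langle\pi(t)b(s),b(s)\rangle=2$, so that $\pi(t)b(s)=b(s)$. Given $g,h\in G$, we can therefore find $m,n\in\IZ$ with
\begin{equation*}
\pi(g)b(s)=\pi(ms+nt)b(s),\qquad\pi(h)b(t)=\pi(ms+nt)b(t).
\end{equation*}
Hence the invariant subspaces generated by $b(s)$ and $b(t)$ are orthogonal.

Consider a relation $\sum_sn_ss=0$, with one $s$ taken from each pair $\pm s$. The cocycle identity writes $0$ as a sum of mutually orthogonal vectors $\pi(g_s)b(n_ss)$. So $b(n_ss)=0$, and thus $n_ss=0$, for every $s$. This shows that $G$ is the direct sum of the cyclic groups $\langle s\rangle$. None of them has order three, and Corollary \ref{cor:graph} applies.
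\end{proof}

\begin{remark}[Comparison with curvature bounds]
The gradient estimate $\CGE(K,\infty)$ of \cite{WZ21} for the logarithmic mean implies the complete Bakry--\'Emery estimate $\Gamma(P_ta)\leq e^{-2Kt}P_t\Gamma(a)$. To see this, apply it to $a\otimes e_{12}$ with the weight $\epsilon1\otimes e_{11}+\rho\otimes e_{22}$, where $\rho$ is invertible, and multiply by $\log(1/\epsilon)$. As $\epsilon\searrow0$, the logarithmic mean of $\epsilon$ and $x$, multiplied by $\log(1/\epsilon)$, tends to $x$ locally uniformly on $(0,\infty)$.

Differentiating at $t=0$ gives the complete $\Gamma_2$-criterion of \cite{JZ15}. It says that the kernel $\gamma(g,h)^2-K\gamma(g,h)$ is positive semidefinite, where $\gamma(g,h)=\frac12\langle b(g),b(h)\rangle$. By \cite{Wir26}, this holds with $K=1$ only for partial cubes. So $\CGE(1,\infty)$ fails in every non-bipartite case of Theorem \ref{thm:sharp}, for instance for $\IZ_5$ and $\IZ_5\ast\IZ_7$.

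In Theorem \ref{thm:universal} there may be no positive curvature bound at all. Let $G$ be infinite with an involution $z$, and let $S=G\setminus\{e,z\}$. Sending the two elements of each coset $g\{e,z\}$ to a pair $\pm e_i$ of an orthonormal system shows that $\psi$ is cnd with root system of type $D$. Hence $\CLSI(1)$ holds. Now take the coefficients $1$ on $m$ cosets other than $\{e,z\}$, and $-m/2$ at $z$. The quadratic forms of $\gamma^2$ and $\gamma$ take the values $m$ and $m^2/2$ on this vector, which forces $K\leq0$.
\end{remark}

\begin{remark}[Open cases]
By Theorem \ref{thm:universal} and Example \ref{ex:optimal}, the best constant valid for all cnd word lengths lies between $32/35$ and $1$. It would equal $1$ if the bound for $E_8$ in Proposition \ref{prop:lattice} could be raised to $1$, which we have not been able to do.

It is also natural to ask whether Corollary \ref{cor:abelian} holds for all groups. The method of Proposition \ref{prop:cycle} cannot decide this. It bounds twice the relative entropy by the sum of the entropies $J(A,A^c)$ of the cuts, and that bound is false for the Petersen graph. Its metric is half the sum of six cuts into two pentagons. Near the uniform pure state, the relative entropy tends to $\log10$, while the sum over the cuts tends to $6\log2<2\log10$.
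\end{remark}

\end{document}
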